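# Level-set stability by counting saddle points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheuer proved that a closed hypersurface is close to a sphere if it has a defining function whose trace-free Hessian is small in $L^p$, $p>n$. His proof rests on the $W^{2,p}$ theory of nearly umbilical hypersurfaces. We give a short proof from textbook facts, with no elliptic estimates and no compactness theorem for hypersurfaces. The main step bounds the difference between circumradius and inradius by counting saddle points of distance functions. The proof also removes the curvature hypothesis from the theorem and covers the endpoint $p=n$.

## 1. Introduction

### The theorem

Let $n\ge2$. Let $N\subset\mathbb R^{n+1}$ be open, with a smooth metric $\bar g=e^{2\psi}\langle\cdot,\cdot\rangle$, and let $M\subset N$ be a closed connected hypersurface. Let $U\Subset N$ be a one-sided neighbourhood of $M$ foliated by the level sets
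$$M_t=\{|f|=t\},\qquad 0\le t\le\max|f|,\qquad M_0=M,$$
of a function $f\in C^2(\bar U)$ with nowhere vanishing gradient. Thus, as in [S, §3], the gradient flow identifies $\bar U$ with $M\times[0,\max|f|]$.

We write $A$ for the shape operator of a hypersurface and $\mathring A$ for its trace-free part. With respect to $\bar g$, put
$$T=\bar\nabla^2f-\frac{\bar\Delta f}{n+1}\,\bar g,\qquad L=|M|^{1/n},\qquad m=\min\Big(\max_{\bar U}|f|,\ L\min_{\bar U}|\bar\nabla f|\Big),$$
$$\varepsilon=\Big(L^{2p-n-1}\,m^{-p}\int_U|T|^p\Big)^{1/(p+1)}.$$
The number $\varepsilon$ is unchanged when $\bar g$ or $f$ is multiplied by a positive constant.

In this notation, Scheuer's main theorem [S, Theorem 1.1] assumes $p>n$ and
$$L^{1-n/p}\max_t\|A\|_{L^p(M_t)}+\max_{\bar U}|\psi-\log L|+L\max_{\bar U}|\bar\nabla\psi|\le C_0. \tag{1}$$
It provides $C=C(n,p,C_0)$ such that, if $\varepsilon<1/C$, the Hausdorff distance from $M$ to some totally umbilical hypersurface $S$ satisfies
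$$\operatorname{dist}(M,S)\le CL\varepsilon. \tag{2}$$
The hypersurface $S$ constructed there is a round sphere of the chart $\mathbb R^{n+1}$.

### Previous work

Scheuer selects a leaf on which $\|\mathring A\|_{L^p}$ is small and applies a theorem of De Rosa and Gioffrè [DG, Theorem 1.3]. For $p>n$, normalised area and bounded $\|A\|_{L^p}$, that theorem writes such a hypersurface as a graph over a sphere, of $W^{2,p}$ size at most $C\|\mathring A\|_{L^p}$.

Most of the difficulty lies in [DG]. Its proof combines uniform graph charts and an elliptic $L^p$ estimate for the Codazzi equation, both going back to Perez [Pe], with a compactness argument, Gioffrè's linearisation at the sphere [G], and a centring argument. To my knowledge this is the only existing route to Scheuer's theorem. The anisotropic version of Scheuer and Zhang [SZ] follows it too.

There are other estimates for nearly umbilical hypersurfaces. Leichtweiß [L] bounded circumradius minus inradius for convex hypersurfaces under pointwise pinching. De Lellis and Müller [DM] proved a linear estimate in $\|\mathring A\|_{L^2}$ for $n=2$, with no curvature bound. Roth and Scheuer [RS] obtained a Hölder rate for $p>n$, assuming a bound on $\|A\|_{L^p}$.

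### What is new

Let $d_H$ denote Euclidean Hausdorff distance.

**Theorem 1.** *In the setting above, let $p\ge n$ and assume only that $|\psi-\log L|\le C_0$ on $\bar U$. There is $C=C(n,C_0)$ such that, if $\varepsilon<1/C$, then some round sphere $S$ satisfies*
$$d_H(M,S)\le C\varepsilon .$$

Round spheres are totally umbilical for $\bar g$. Where the bound on $\psi$ holds, $\bar g$-lengths are at most $e^{C_0}L$ times Euclidean lengths. So Theorem 1 gives (2), by the same final conversion as in [S]. Both here and in [S], that conversion presupposes that the metric is defined and controlled in the thin region between $M$ and $S$. Section 4 shows that this is automatic under (1) in Euclidean space, hyperbolic space and the sphere, and that for arbitrary $N$ some such convention is necessary.

Theorem 1 strengthens Scheuer's theorem: it needs no bound on $A$ or $\bar\nabla\psi$, it allows $p=n$, and its constant does not depend on $p$.

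In place of [DG] we prove the following inequality, which I have not found in the literature.

**Theorem 2.** *Let $\Sigma\subset\mathbb R^{n+1}$, $n\ge2$, be a closed connected embedded $C^2$ hypersurface. Let $r$ and $R$ be the inradius and circumradius of the bounded domain $\Omega$ that it encloses. Then*
$$R-r\le c_n\,R\,\Big(\int_\Sigma|\mathring A|^n\Big)^{1/n},$$
*where $c_n$ depends only on $n$.*

We use only the area and coarea formulas, Sard's theorem, the divergence theorem, homotopy invariance of degree, and one Morse inequality recalled below.

**Credit for ideas.** Nomizu and Rodriguez [NR] showed that a closed connected submanifold whose Morse distance functions have no saddles is a round sphere. Our proof of Theorem 2 makes that principle quantitative. Integrating counts of critical points goes back to Chern and Lashof [CL], and Pinkall [Pi] used it to bound Betti numbers by $\int|\mathring A|^n$. Step 1 in Section 2 is the usual covering step of the Alexandrov–Bakelman–Pucci method. Choosing a good leaf and flowing back to $M$ is Scheuer's idea. The new ingredients are the comparison in Steps 2–3 of Section 2, and the use of identity (6) in place of a curvature bound.

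## 2. Proof of Theorem 2

Both sides are continuous under $C^2$-small perturbations, so we may assume that $\Sigma$ is smooth. Let $\nu$ be its outer unit normal and $A=d\nu$. Put $w=R-r$, and assume $w>0$. Write $B_\rho$ for the open ball of radius $\rho$ about the origin, and choose the origin so that $\Omega\subset B_R$.

**Distance functions.** Define
$$\Phi:\Sigma\times\mathbb R\to\mathbb R^{n+1},\qquad \Phi(x,t)=x-t\nu(x).$$
Its Jacobian is $J(x,t)=|\det(I-tA(x))|$. For Borel sets $Z\subset\Sigma\times\mathbb R$, the area formula gives
$$\int_ZJ=\int_{\mathbb R^{n+1}}\#\big(Z\cap\Phi^{-1}(y)\big)\,dy. \tag{3}$$

For $y\in\mathbb R^{n+1}$, consider $u_y(x)=\frac12|x-y|^2$ on $\Sigma$. A point $x$ is critical for $u_y$ exactly when $y=\Phi(x,t)$ for some $t$, which is then unique. The Hessian of $u_y$ at that point is $I-tA(x)$. Hence $u_y$ is a Morse function whenever $y$ is a regular value of $\Phi$, and by Sard's theorem this holds for almost every $y$.

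**A count.** Call a critical point a *saddle* if its Hessian has eigenvalues of both signs. For every Morse function on $\Sigma$,
$$\#\{\text{critical points that are not global extrema}\}\le3\,\#\{\text{saddles}\}. \tag{4}$$

To see this, let $\mu_k$ be the number of critical points of index $k$, and let $\sigma$ be the number of saddles. Then $\Sigma$ is homotopy equivalent to a CW complex with $\mu_k$ cells of dimension $k$ [M, Theorem 3.5]. Its $1$-skeleton is a connected graph, so $\mu_0-1\le\mu_1$. Since $n\ge2$, we have $\mu_1\le\sigma$. Changing the sign of the function gives $\mu_n-1\le\sigma$ as well. Thus there are $\mu_0+\mu_n+\sigma\le3\sigma+2$ critical points, and at least two of them are global extrema. This proves (4).

**Three sets.** Let $X=\{x\in\Sigma:|\Phi(x,R)|\le2w\}$, and put
$$Z_{\rm far}=X\times[R,R+w],\qquad Z_{\rm mid}=X\times(R-w,R),$$
$$Z_{\rm sad}=\{(x,t)\in\Phi^{-1}(B_{3w}):\ I-tA(x)\text{ has eigenvalues of both signs}\}.$$
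We claim that, for a constant $K_n$,
$$|B_1|\,w^{n+1}\ \le\ \int_{Z_{\rm far}}J\ \le\ K_n\int_{Z_{\rm mid}}J\ \le\ 3K_n\int_{Z_{\rm sad}}J\ \le\ 3K_n\cdot6w\,(6R)^n\int_\Sigma|\mathring A|^n .$$
Dividing by $w$ and taking $n$-th roots then proves the theorem. We verify the four inequalities in order.

*Step 1: farthest points.* Let $y\in B_w$, let $x\in\Sigma$ be a point farthest from $y$, and put $t=|x-y|$. The ball $B(y,t)$ contains $\Omega$ and touches $\Sigma$ at $x$, so $y=\Phi(x,t)$. We have $t\ge R$ by the definition of the circumradius, and $t\le|x|+|y|\le R+w$. Also
$$|\Phi(x,R)|\le|y|+(t-R)\le2w.$$
Hence $B_w\subset\Phi(Z_{\rm far})$, and (3) gives the first inequality.

*Step 2: sliding along the normal.* All norms on the space of polynomials of degree at most $n$ are equivalent. So there is $K_n$ such that
$$\int_0^1|P|\le K_n\int_{-1}^0|P|$$
for every such polynomial. Apply this to $P(\tau)=\det\big(I-(R+\tau w)A(x)\big)$ and integrate over $x\in X$. This gives the second inequality.

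*Step 3: intermediate radii force saddles.* Let $(x,t)\in Z_{\rm mid}$ and $y=\Phi(x,t)$. Then $r<t<R$ and $y\in B_{3w}$. The critical point $x$ is not a global extremum of $u_y$:

- If it were a global maximum, then $\Omega\subset B(y,t)$, contradicting $t<R$.
- If it were a global minimum, the open ball $B(y,t)$ would miss $\Sigma$. This ball contains the points $x-\tau\nu(x)\in\Omega$ for small $\tau>0$. It would therefore lie in $\Omega$, contradicting $t>r$.

By (4), for almost every $y$,
$$\#\big(Z_{\rm mid}\cap\Phi^{-1}(y)\big)\le3\,\#\big(Z_{\rm sad}\cap\Phi^{-1}(y)\big).$$
Now (3) gives the third inequality.

*Step 4: the Jacobian at a saddle.* Let $(x,t)\in Z_{\rm sad}$. Then $|t|=|x-\Phi(x,t)|\le R+3w\le4R$. Let $\kappa_1\le\dots\le\kappa_n$ be the principal curvatures at $x$. The numbers $1-t\kappa_i$ take both signs, so each is bounded in absolute value by the difference between the largest and the smallest:
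$$|1-t\kappa_i|\le|t|(\kappa_n-\kappa_1)\le4R\sqrt2\,|\mathring A|\le6R\,|\mathring A|.$$
Thus $J\le(6R)^n|\mathring A|^n$ on $Z_{\rm sad}$. For fixed $x$, the condition $\Phi(x,t)\in B_{3w}$ confines $t$ to an interval of length at most $6w$. Integrating gives the fourth inequality. ∎

## 3. Proof of Theorem 1

Rescale $\bar g$ and $f$, changing the sign of $f$ if necessary, so that $L=m=1$ and $f\ge0$. With $G=|\bar\nabla f|$, we then have
$$|M|=1,\qquad G\ge1,\qquad\max f\ge1,\qquad|\psi|\le C_0,\qquad\int_U|T|^p=\varepsilon^{p+1}.$$
Assume that $(n+1)\varepsilon^2\le\frac12$ and $4c_n\varepsilon\le1$.

**Step 1: a nearly umbilical leaf.** In this step all quantities refer to $\bar g$. We find $s\in[0,\varepsilon]$ with $\|\mathring A\|_{L^n(M_s)}\le2\varepsilon$.

With respect to $\nu=\bar\nabla f/G$, the second fundamental form of $M_t$ is the tangential restriction of $G^{-1}\bar\nabla^2f$. It has the same trace-free part as the restriction of $G^{-1}T$. Hence
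$$|\mathring A|\le|T|/G. \tag{5}$$
If $\varepsilon=0$ we may take $s=0$, so let $\varepsilon>0$.

Since $\partial_\nu G=\bar\nabla^2f(\nu,\nu)$,
$$\operatorname{div}\big(G^{-n-1}\bar\nabla f\big)=G^{-n-1}\big(\bar\Delta f-(n+1)\bar\nabla^2f(\nu,\nu)\big)=-(n+1)\,G^{-n-1}\,T(\nu,\nu). \tag{6}$$
The flux of this vector field through $M_t$ is $\int_{M_t}G^{-n}$, which is at most $1$ for $t=0$. Put
$$a=\max_{0\le t\le\varepsilon}\int_{M_t}G^{-n}<\infty,\qquad I_q=\int_0^\varepsilon\Big(\int_{M_t}|T|^qG^{-n}\Big)dt .$$
For $1\le q\le p$ we have $|T|^q\le\varepsilon^q+\varepsilon^{q-p}|T|^p$. Since $G^{-n}\le G^{-1}$, the coarea formula gives
$$I_q\le a\,\varepsilon^{q+1}+\varepsilon^{q-p}\int_U|T|^p=(a+1)\,\varepsilon^{q+1}. \tag{7}$$

Integrate (6) over $\{0<f<t\}$ for $t\le\varepsilon$. The divergence theorem, the coarea formula and $G\ge1$ give
$$a\le1+(n+1)I_1\le1+\tfrac12(a+1),$$
so $a\le3$. By (5), and (7) with $q=n$,
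$$\int_0^\varepsilon\Big(\int_{M_t}|\mathring A|^n\Big)dt\le I_n\le4\varepsilon^{n+1}.$$
Hence some $s\in(0,\varepsilon)$ satisfies $\int_{M_s}|\mathring A|^n\le4\varepsilon^n\le(2\varepsilon)^n$.

**Step 2: the leaf is close to a sphere.** Let $\Sigma=M_s$. It is a closed connected embedded $C^2$ hypersurface. Passing from the Euclidean metric to $\bar g$ multiplies $|\mathring A|$ by $e^{-\psi}$ and the area element by $e^{n\psi}$. So $\int_\Sigma|\mathring A|^n$ is the same in both metrics.

From now on we use Euclidean quantities, with the notation of Section 2. Theorem 2 gives $w=R-r\le2c_n\varepsilon R\le R/2$. Therefore $R\le2r$ and $w\le4c_nr\varepsilon$.

Let $B(z,r)\subset\Omega$ be a largest inscribed ball, and let $S=\partial B(z,r)$. Since $B(z,r)\subset B_R$, we have $|z|\le w$. Thus $\Sigma$ lies in the shell $r\le|x-z|\le r+2w$. Every ray from $z$ meets $\Sigma$, so
$$d_H(\Sigma,S)\le2w\le8c_nr\varepsilon .$$

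**Step 3: back to $M$.** The flow of $\bar\nabla f/G^2$ carries $M$ onto $\Sigma$ in time $s\le\varepsilon$, with $\bar g$-speed $1/G\le1$. These trajectories have Euclidean length at most $\ell=e^{C_0}\varepsilon$. Hence
$$d_H(M,S)\le\big(e^{C_0}+8c_nr\big)\,\varepsilon. \tag{8}$$

It remains to bound $r$. Suppose $r>\ell$. The backward flow deforms $\Sigma$ into $M$ without entering $B(z,r-\ell)$. Radial projection onto $\partial B(z,r-\ell)$ has degree $\pm1$ on $\Sigma$, because $z\in\Omega$. It therefore has degree $\pm1$ on $M$, and so maps $M$ onto that sphere. The projection is $1$-Lipschitz outside the ball, and $M$ has Euclidean area at most $e^{nC_0}$. Thus
$$|\mathbb S^n|\,(r-\ell)^n\le e^{nC_0}.$$
Since $\ell\le e^{C_0}$, in all cases $r\le e^{C_0}\big(1+|\mathbb S^n|^{-1/n}\big)$. Inserting this in (8) completes the proof. ∎

## 4. Remarks on the statements

Nothing in this section is used in the proofs above.

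**The conversion to $\bar g$.** Suppose that the closed Euclidean $C\varepsilon$-neighbourhood of $M$ lies in $N$, and that $\psi\le\log L+C_1$ there. Then the sphere of Theorem 1 lies in $N$. Measuring straight segments gives
$$\operatorname{dist}_{\bar g}(M,S)\le e^{C_1}CL\varepsilon,$$
which is (2).

Under (1), and for $\varepsilon$ small in terms of $n$ and $C_0$, this holds with $C_1=C_1(C_0)$ in the standard models of the space forms:

- In Euclidean space, $\psi$ is constant.
- In the stereographic chart of the sphere, the Euclidean gradient satisfies $|D\psi|\le1$ everywhere.
- In the Poincaré ball, (1) gives $2|x|/(1-|x|^2)=|D\psi|\le C_0e^{C_0}$ on $\bar U$. So $\bar U$ stays a definite distance from the boundary, and $D\psi$ is bounded on a definite neighbourhood of $\bar U$.

For arbitrary $N$, the inclusion $S\subset N$ printed in [S] has to be read with such a convention, because $N$ may be too thin. For small $h>0$, take $\psi=0$ and
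$$f=h^{-1}(|x|^2-1)+10x_1^2,\qquad M=\{f=0\},\qquad U=\{0<f<1\},\qquad N=\{|f|<2\}.$$
As $h\to0$ the leaves converge smoothly to the unit sphere, so (1) holds uniformly. Also $m=1$, $|T|\le20$ and $|U|=O(h)$, so $\varepsilon\to0$.

Suppose that connected totally umbilical hypersurfaces $S_h\subset N$ satisfied (2). They would be pieces of spheres, converging to $\mathbb S^n$ in Hausdorff distance. On $S_h$ we would have $f=10x_1^2+\alpha_h$ with $\alpha_h$ affine. Since $|f|<2$ there, a subsequence of the $\alpha_h$ would converge to an affine function $\alpha$ with $|10x_1^2+\alpha|\le2$ on $\mathbb S^n$. Averaging over $\pm e_1$ gives $\alpha(0)\le-8$, while averaging over $\pm e_2$ gives $\alpha(0)\ge-2$. This is a contradiction.

If disconnected $S$ were allowed, the printed statement would be trivial: for $\varepsilon>0$ take many tiny spheres in $U$ near $M$, and for $\varepsilon=0$ take $M$ itself. So for general $N$, the content of the theorem is closeness to a sphere of the chart. This is what the argument of [S] establishes and what Theorem 1 states.

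**Sharpness of Theorem 2.** Nearly round ellipsoids show that the linear rate is optimal. The exponent $n$ cannot be replaced by any $q<n$: two unit spheres joined by a neck of size $\rho$ have $\int|\mathring A|^q=O(\rho^{n-q})$, while $R-r$ stays bounded below. Such bubbling is the reason given in [S, Remark 1.2] for a curvature hypothesis. By Theorem 2 it costs a definite amount of $\int|\mathring A|^n$, which is why Theorem 1 does not need that hypothesis.

## References

[CL] S.-S. Chern and R. K. Lashof, *On the total curvature of immersed manifolds II*, Michigan Math. J. 5 (1958), 5–12.

[DG] A. De Rosa and S. Gioffrè, *Absence of bubbling phenomena for non-convex anisotropic nearly umbilical and quasi-Einstein hypersurfaces*, J. Reine Angew. Math. 780 (2021), 1–40; arXiv:1803.09118.

[DM] C. De Lellis and S. Müller, *Optimal rigidity estimates for nearly umbilical surfaces*, J. Differential Geom. 69 (2005), 75–110.

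[G] S. Gioffrè, *A $W^{2,p}$-estimate for nearly umbilical hypersurfaces*, arXiv:1612.08570.

[L] K. Leichtweiß, *Nearly umbilical ovaloids in the $n$-space are close to spheres*, Results Math. 36 (1999), 102–109.

[M] J. Milnor, *Morse Theory*, Annals of Mathematics Studies 51, Princeton University Press, 1963.

[NR] K. Nomizu and L. Rodriguez, *Umbilical submanifolds and Morse functions*, Nagoya Math. J. 48 (1972), 197–201.

[Pe] D. Perez, *On nearly umbilical hypersurfaces*, Ph.D. thesis, Universität Zürich, 2011.

[Pi] U. Pinkall, *Inequalities of Willmore type for submanifolds*, Math. Z. 193 (1986), 241–246.

[RS] J. Roth and J. Scheuer, *Explicit rigidity of almost-umbilical hypersurfaces*, arXiv:1504.05749.

[S] J. Scheuer, *Stability from rigidity via umbilicity*, arXiv:2103.07178.

[SZ] J. Scheuer and X. Zhang, *Stability of the Wulff shape with respect to anisotropic curvature functionals*, arXiv:2308.15999.
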